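\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\toweak}{\underset{n\to\infty}{\Rightarrow}}
\newcommand{\toweakt}{\underset{t\to\infty}{\Rightarrow}}

\begin{document}

\title[A short proof for the profile of random recursive trees]{A short proof of the functional limit theorem for the profile of random recursive trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iksanov and Kabluchko proved that the sizes of the fixed levels of a growing random recursive tree, centered and normalized, converge jointly to the iterated integrals of one Brownian motion. We give a short proof. On the logarithmic time scale, every level after the first is the integral of the preceding level, up to an error that is negligible by Doob's inequality. The theorem then follows from the invariance principle for the degree of the root by continuous mapping. The same argument proves their theorem on Crump--Mode--Jagers processes generated by increasing random walks, under the original assumption of finite variance.
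\end{abstract}

\maketitle

\section{Introduction and main results}

A tree on the vertex set $\{1,\ldots,n\}$, rooted at $1$, is called {\it recursive} if each vertex other than the root has a larger label than its parent. Such trees can be grown at random. Initially only the root is present. In step $m\in\N$, the vertex $m+1$ is joined to one of the $m$ older vertices, chosen uniformly and independently of the earlier steps. After $n$ steps the tree is uniformly distributed over the recursive trees with $n+1$ vertices, and it is called the {\it random recursive tree}. Background can be found in \cite[Chapter~6]{Drmota}.

For $k\geq 0$, write $X_n(k)$ for the number of vertices at distance $k$ from the root after $n$ steps. These vertices form {\it level} $k$, and the sequence $(X_n(k))_{k\geq 0}$ is the {\it profile}. Fuchs, Hwang and Neininger \cite{FHN} showed by analytic methods that $X_n(k)$ is asymptotically normal for each fixed $k\in\N$. Iksanov and Kabluchko \cite{IK} obtained the joint functional version, Theorem \ref{tree} below. They embed the tree into a Crump--Mode--Jagers process, prove a limit theorem for that process with the help of a result on renewal shot noise \cite{Iksanov}, and return to the tree by a random time change. Their branching theorem was extended to other reproduction laws in \cite{GI,IRS}. More recently, Ga{\l}\k{a}zka and Szyma\'nski \cite[Appendix~B]{GS} used a martingale recurrence in discrete time to approximate the centered level sizes in $L^2$, at a single tree size $n$, and to derive their asymptotic covariances.

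The purpose of this note is to give a short proof of the functional theorem. Throughout, $D=D[0,\infty)$ is the Skorokhod space with the $J_1$-topology, $D^{\N}$ carries the product topology, $[x]$ is the integer part of $x$, and $B$ is a standard Brownian motion. Put
$$R_k(s):=\int_{[0,\,s]}(s-y)^{k-1}\dd B(y),\qquad s\geq 0,\ k\in\N.$$

\begin{Theorem}[Iksanov and Kabluchko]\label{tree}
In the space $D^{\N}$,
\begin{equation}\label{eq:tree}
\left(\bigg(\frac{(k-1)!\big(X_{[n^s]}(k)-(s\log n)^k/k!\big)}{(\log n)^{k-1/2}}\bigg)_{s\geq 0}\right)_{k\in\N}~\toweak~(R_k)_{k\in\N}.
\end{equation}
\end{Theorem}

\begin{Rem}
For $f\in D$ let $If(s):=\int_0^s f(y)\dd y$, and let $I^j$ be the $j$th iterate of $I$, with $I^0f=f$. All we need to know about the limit is that
\begin{equation}\label{eq:R}
R_k=(k-1)!\,I^{k-1}B,\qquad k\in\N.
\end{equation}
This is clear for $k=1$. For $k\geq 2$, integration by parts shows that both sides, evaluated at $s$, equal $(k-1)\int_0^s(s-y)^{k-2}B(y)\dd y$.
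\end{Rem}

\section{The approach and an auxiliary tool}

In \cite{IK}, the members of generation $k$ are grouped by their ancestors in the first generation. Each group is then a copy of generation $k-1$, whose mean and variance have to be estimated by induction. We group them by their parents instead. On the right time scale each parent has children at unit rate, so the size of generation $k$ is close to the time integral of the size of generation $k-1$. Integration also carries the centering $t^{k-1}/(k-1)!$ exactly into $t^k/k!$, and the limit $I^{k-2}B$ exactly into $I^{k-1}B$. It is therefore enough to compare two consecutive generations, without centering either of them.

The next proposition makes this precise. We write $\|f\|_t:=\sup_{0\leq u\leq t}|f(u)|$.

\begin{Proposition}\label{tool}
Let $Y_1,Y_2,\ldots$ be random elements of $D$ on a common probability space, and put $\Delta_k:=Y_k-IY_{k-1}$ for $k\geq 2$. For $t>0$ and $k\in\N$ define
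$$Z_{k,t}(s):=\frac{Y_k(ts)-(ts)^k/k!}{t^{k-1/2}},\qquad s\geq 0.$$
Suppose that, for some $\sigma>0$,
\begin{equation}\label{eq:A}
Z_{1,t}~\toweakt~\sigma B\quad\text{in } D,
\end{equation}
and that, for each $k\geq 2$,
\begin{equation}\label{eq:B}
\E\|\Delta_k\|_t=o(t^{k-1/2}),\qquad t\to\infty.
\end{equation}
Then $\big((k-1)!\,Z_{k,t}\big)_{k\in\N}\Rightarrow(\sigma R_k)_{k\in\N}$ in $D^{\N}$ as $t\to\infty$.
\end{Proposition}

We shall apply Proposition \ref{tool} to the tree itself, so that Sections \ref{sec:tree} and \ref{sec:tool} contain the whole proof of Theorem \ref{tree}. The branching theorem of \cite{IK} is not needed there, but it follows in the same way, and we now state it.

Let $\xi_1,\xi_2,\ldots$ be independent copies of a positive random variable $\xi$. Put $S_0:=0$, $S_n:=\xi_1+\ldots+\xi_n$ and $N(u):=\#\{n\in\N:S_n\leq u\}$ for $u\in\R$. Consider a population descending from one individual, who is born at time $0$ and forms generation $0$. Every individual carries an independent copy of $(S_n)_{n\in\N}$, which lists the ages at which she has her children. This is the Crump--Mode--Jagers process generated by the walk.

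\begin{Theorem}[Iksanov and Kabluchko]\label{cmj}
Let $Y_k(t)$ be the number of individuals of generation $k$ born in $[0,t]$. If $\mu:=\E\xi<\infty$ and $\sigma^2:=\Var\xi\in(0,\infty)$, then, in $D^{\N}$,
\begin{equation}\label{eq:cmj}
\left(\bigg(\frac{(k-1)!\big(Y_k(ts)-(ts)^k/(k!\mu^k)\big)}{\sigma\mu^{-k-1/2}\,t^{k-1/2}}\bigg)_{s\geq 0}\right)_{k\in\N}~\toweakt~(R_k)_{k\in\N}.
\end{equation}
\end{Theorem}

In both models, \eqref{eq:A} is a classical invariance principle for the children of the root, which we quote. To prove \eqref{eq:B}, we write $\Delta_k$ as a martingale of size $O(t^{k/2})$ plus a remainder that is bounded term by term. This suffices because $k/2<k-1/2$ for $k\geq 2$. Apart from the crude bound $\E Y_k(t)=O(t^k)$, no information on the moments of the higher generations is used. Neither covariances nor tightness need to be checked.

Several ingredients are known. That the first generation drives all the fluctuations already underlies the proof in \cite{IK}. The work closest to Section \ref{sec:tree} is \cite[Appendix~B]{GS}, which contains the martingale \eqref{eq:M} and the bound of its second moment by the mean level size. There the levels are centered at their exact means and compared, by two inductions in $L^2$, with iterated harmonic sums of the centered root degree. Here this is replaced by the pathwise inequality \eqref{eq:path} for the uncentered levels, which takes care of the polynomial centering and of uniformity in time at once. In Section \ref{sec:cmj} we combine the standard decomposition of a generation over its mothers with Wald's martingale for a renewal process; for the latter see, for instance, Daley and Miyazawa \cite{DM}.

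\section{Proof of Theorem \ref{tree}}\label{sec:tree}

Put $Y_k(t):=X_{[e^t]}(k)$. Then $Y_k(s\log n)=X_{[n^s]}(k)$, so \eqref{eq:tree} is the conclusion of Proposition \ref{tool} with $\sigma=1$, taken along $t=\log n$. We check the two hypotheses. The harmonic numbers $H_m:=\sum_{j=1}^m 1/j$ satisfy $\log(m+1)\leq H_m\leq 1+\log m$, whence
\begin{equation}\label{eq:H}
t\leq H_{[e^t]}\leq 1+t,\qquad t\geq 0.
\end{equation}

\smallskip
\noindent{\sc Proof of \eqref{eq:A}}. We use the invariance principle for bounded independent summands, a special case of \cite[Theorem~VIII.3.33]{JS}. It says the following. Let $\zeta_1,\zeta_2,\ldots$ be independent and centered, with $|\zeta_j|\leq 1$. For $t>0$ let $m_t:[0,\infty)\to\N$ be nondecreasing and right-continuous. If $t^{-1}\sum_{j\leq m_t(s)}\Var\zeta_j\to s$ as $t\to\infty$ for each $s\geq 0$, then $t^{-1/2}\sum_{j\leq m_t(\cdot)}\zeta_j\Rightarrow B$ in $D$.

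The root is chosen in step $j$ with probability $1/j$, independently for different $j$. Let $\zeta_j$ be the centered indicator of this event. Then
$$\sum_{j\leq m}\zeta_j=X_m(1)-H_m\qquad\text{and}\qquad\sum_{j\leq m}\Var\zeta_j=H_m+O(1).$$
Taking $m_t(s)=[e^{ts}]$ and using \eqref{eq:H} gives \eqref{eq:A}.

\smallskip
\noindent{\sc Proof of \eqref{eq:B}}. Let $k\in\N$. Given the first $j$ steps, the increment $X_{j+1}(k)-X_j(k)$ is a Bernoulli variable with mean $X_j(k-1)/(j+1)$. Hence
\begin{equation}\label{eq:M}
M_m(k):=X_m(k)-\sum_{j=0}^{m-1}\frac{X_j(k-1)}{j+1},\qquad m\geq 0,
\end{equation}
is a martingale starting at $0$. Since levels only grow, taking expectations gives $\E X_m(k)\leq H_m\,\E X_m(k-1)$, where $X_m(0)=1$. Moreover, martingale increments are orthogonal, and the variance of a Bernoulli variable is at most its mean. Therefore
\begin{equation}\label{eq:mom}
\E M_m(k)^2\leq\E X_m(k)\leq H_m^k.
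\end{equation}

Now let $k\geq 2$, $t\geq 0$ and $m=[e^t]$. The function $Y_{k-1}$ equals $X_j(k-1)$ on $[\log j,\log(j+1))$, and $X_0(k-1)=0$. Thus
$$M_m(k)-\Delta_k(t)=\sum_{j=1}^{m-1}\Big(\log\frac{j+1}{j}-\frac1{j+1}\Big)X_j(k-1)+(t-\log m)X_m(k-1).$$
The $j$th coefficient in the sum lies in $[0,\frac1j-\frac1{j+1}]$, and $t-\log m$ lies in $[0,\frac1m]$. These upper bounds add up to $1$, so
\begin{equation}\label{eq:path}
0\leq M_{[e^t]}(k)-\Delta_k(t)\leq Y_{k-1}(t),\qquad t\geq 0.
\end{equation}
By Doob's $L^2$ inequality, \eqref{eq:mom} and \eqref{eq:H},
$$\E\|\Delta_k\|_t\leq\E\max_{j\leq m}|M_j(k)|+\E X_m(k-1)\leq 2(1+t)^{k/2}+(1+t)^{k-1}\leq 3(1+t)^{k-1}.$$
This proves \eqref{eq:B}, and with it Theorem \ref{tree}. \qed

\section{Proof of Proposition \ref{tool}}\label{sec:tool}

A linear change of variable in the integral gives, for $k\geq 2$,
$$Z_{k,t}(s)=IZ_{k-1,t}(s)+t^{1/2-k}\Delta_k(ts),\qquad s\geq 0.$$
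Fix $T>0$. Since $\|If\|_T\leq T\|f\|_T$, it follows that
\begin{equation}\label{eq:ind}
\|Z_{k,t}-I^{k-1}Z_{1,t}\|_T\leq T\,\|Z_{k-1,t}-I^{k-2}Z_{1,t}\|_T+t^{1/2-k}\|\Delta_k\|_{tT}.
\end{equation}
By \eqref{eq:B} and induction on $k$, the case $k=1$ being trivial,
\begin{equation}\label{eq:close}
\lim_{t\to\infty}\E\|Z_{k,t}-I^{k-1}Z_{1,t}\|_T=0,\qquad k\in\N,\ T>0.
\end{equation}

The map $I:D\to D$ is continuous. Indeed, if $f_n\to f$ in $D$, then the $f_n$ are uniformly bounded on compact sets and converge to $f$ almost everywhere, so $If_n\to If$ locally uniformly. Hence \eqref{eq:A} and the continuous mapping theorem yield
$$(I^{k-1}Z_{1,t})_{k\in\N}~\toweakt~(\sigma I^{k-1}B)_{k\in\N}\quad\text{in } D^{\N}.$$
By \eqref{eq:close}, the distance in $D^{\N}$ between the left-hand side and $(Z_{k,t})_{k\in\N}$ tends to $0$ in probability. The two therefore have the same weak limit, and \eqref{eq:R} finishes the proof. \qed

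\begin{Rem}
For the tree, inserting $\E\|\Delta_k\|_t\leq 3(1+t)^{k-1}$ into \eqref{eq:ind} shows that the expectation in \eqref{eq:close} is $O(t^{-1/2})$. So every normalized level is within $O((\log n)^{-1/2})$, in mean and locally uniformly in time, of an iterated integral of the normalized root degree.
\end{Rem}

\section{Proof of Theorem \ref{cmj}}\label{sec:cmj}

Replacing $\xi$ by $\xi/\mu$ and $t$ by $t/\mu$ leaves the left-hand side of \eqref{eq:cmj} unchanged, so we assume that $\mu=1$. Then \eqref{eq:cmj} is the conclusion of Proposition \ref{tool}. Since $Y_1=N$, hypothesis \eqref{eq:A} is the invariance principle for renewal processes \cite[Theorem~3.1 on p.~162]{Gut}: if $\E\xi=1$ and $\Var\xi=\sigma^2\in(0,\infty)$, then $(t^{-1/2}(N(ts)-ts))_{s\geq 0}\Rightarrow\sigma B$ in $D$.

It remains to prove \eqref{eq:B}. Put $u^+:=\max(u,0)$ and $U(t):=\E N(t)$. The function $U$ is finite, and $U(t)=O(t)$ as $t\to\infty$ by the elementary renewal theorem.

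\begin{Lemma}\label{renewal}
There is a centered right-continuous martingale $(L(u))_{u\in\R}$ such that $\E L(u)^2\leq\sigma^2(U(t)+1)$ for $u\leq t$, and such that
$$\eta(t):=\sup_{u\leq t}|N(u)-u^+-L(u)|$$
satisfies $\E\eta(t)=o(t^{1/2})$ as $t\to\infty$.
\end{Lemma}

\begin{proof}
The stopping time $\nu(u):=\min\{n\geq 0:S_n>u\}$ equals $0$ for $u<0$ and $N(u)+1$ for $u\geq 0$. It is nondecreasing and right-continuous in $u$. Put
$$L(u):=\nu(u)-S_{\nu(u)}.$$
The centered walk $(n-S_n)_{n\geq 0}$ stopped at $\nu(t)$ is a martingale whose second moment at time $n$ is $\sigma^2\E\min(n,\nu(t))\leq\sigma^2(U(t)+1)$. It is thus bounded in $L^2$. Optional sampling at the times $\nu(u)$, $u\leq t$, shows that $L$ is a centered martingale with the stated bound on its second moment.

The difference $N(u)-u^+-L(u)$ vanishes for $u<0$. For $u\geq 0$ it equals $S_{\nu(u)}-u-1$, and $0<S_{\nu(u)}-u\leq\xi_{\nu(u)}$. Hence $\eta(t)\leq 1+\max_{i\leq\nu(t)}\xi_i$ for $t\geq 0$. For every $a>0$, Wald's identity gives
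$$\E\max_{i\leq\nu(t)}\xi_i^2\leq a^2+\E\sum_{i=1}^{\nu(t)}\xi_i^2\1_{\{\xi_i>a\}}=a^2+(U(t)+1)\,\E\xi^2\1_{\{\xi>a\}}.$$
Divide by $t$, let $t\to\infty$, and then let $a\to\infty$. This shows that the left-hand side is $o(t)$, and so $\E\eta(t)=o(t^{1/2})$.
\end{proof}

\noindent{\sc Proof of \eqref{eq:B}}. Fix $k\geq 2$ and $t>0$. In the sums below, $v$ runs over the $Y_{k-1}(t)$ individuals of generation $k-1$ whose birth times $b_v$ are at most $t$. Let $\mathcal G$ be the $\sigma$-algebra generated by the walks carried by generations $0,\ldots,k-2$. It determines these individuals and their birth times. Let $(N_v,L_v,\eta_v)$ be built from the walk carried by $v$. Given $\mathcal G$, these triples are independent copies of $(N,L,\eta)$. For $0\leq u\leq t$,
$$Y_k(u)=\sum_v N_v(u-b_v)\qquad\text{and}\qquad IY_{k-1}(u)=\sum_v(u-b_v)^+.$$
The first formula gives $\E Y_k(t)\leq U(t)\,\E Y_{k-1}(t)$. Hence $\E Y_j(t)\leq U(t)^j$ for all $j\in\N$, and in particular the sums have finitely many terms a.s. Subtracting the second formula from the first, we get
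$$\|\Delta_k\|_t\leq\|M\|_t+\sum_v\eta_v(t),\qquad\text{where}\quad M(u):=\sum_v L_v(u-b_v).$$
Given $\mathcal G$, the process $M$ is a finite sum of independent centered right-continuous martingales. It is therefore a martingale in the filtration they generate, and Doob's inequality yields
$$\E\big(\|M\|_t^2\,\big|\,\mathcal G\big)\leq 4\,\E\big(M(t)^2\,\big|\,\mathcal G\big)\leq 4\sigma^2(U(t)+1)\,Y_{k-1}(t).$$
Taking expectations, we conclude that
$$\E\|\Delta_k\|_t\leq 2\sigma(U(t)+1)^{k/2}+U(t)^{k-1}\,\E\eta(t)=O(t^{k/2})+o(t^{k-1/2}).$$
As $k\geq 2$, this is \eqref{eq:B}, and Theorem \ref{cmj} follows. \qed

\end{document}
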